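\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\les}{\lesssim}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\halbe}{\mathcal H_{\alpha,\beta}}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The kinetic derivative NLS in $H^{1/2}(\R)$]{Well-posedness in $H^{1/2}$ and instability below it for the kinetic derivative NLS on $\R$}
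\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 35Q55, 35A01, 35B30, 35B45.}
\thanks{{\it Keywords and phrases.} Kinetic derivative NLS, Low regularity, Gauge transformation, Modified energy, Instability.}

\begin{abstract}
We study the equation
\[ i\p_tu+\p_x^2u=i\alpha\p_x(|u|^2u)+i\beta\p_x(\cH(|u|^2)u) \]
on $\R$, where $\cH$ is the Hilbert transform. For all real $\alpha,\beta$ we prove local well-posedness in $H^s$, $s\ge1/2$, with a Lipschitz estimate in $L^2$. For $\beta<0$ the solutions are global for data of any size, and their $H^{1/2}$ norm and integer Sobolev norms stay bounded. The exponent $1/2$ is optimal for this kind of stability: if $\beta\ne0$ and $s<1/2$, the flow satisfies no H\"older estimate near the origin of $H^s$, whatever loss of derivatives is allowed. For $\beta<0$, global well-posedness still holds on a dense $G_\delta$ subset of the critical space $L^2$.
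\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the Cauchy problem
\begin{equation}\label{kdnls}
\left\{\begin{aligned}
i\p_tu+\p_x^2u&=i\alpha\p_x\big[|u|^2u\big]+i\beta\p_x\big[\cH(|u|^2)u\big],\qquad t>0,\ x\in\R,\\
u(0,x)&=\phi(x).
\end{aligned}\right.
\end{equation}
Here $\alpha,\beta\in\R$, and the Hilbert transform $\cH$ has symbol $-i\sgn\xi$. For $\beta\neq0$ this is the \emph{kinetic derivative nonlinear Schr\"odinger equation} (KDNLS) of Mj{\o}lhus and Wyller \cite{MW}, in which the non-local term describes the action of resonant particles on Alfv\'en waves. The scaling $u\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x)$ preserves the equation and the $L^2$ norm. The reflection $u\mapsto\ol{u(-t,-x)}$ changes the sign of $\beta$. With $D_x=|\p_x|$, smooth solutions obey
\begin{equation}\label{mass}
\frac{d}{dt}\|u(t)\|_{L^2}^2=\beta\big\|D_x^{1/2}(|u(t)|^2)\big\|_{L^2}^2,
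\end{equation}
so $\beta<0$ is the dissipative case.

Let us review what is known. For $\beta=0$, Takaoka \cite{Ta} proved local well-posedness in $H^{1/2}$, and complete integrability gives global well-posedness in $L^2$ \cite{HGKNV}. For $\beta<0$, Rial \cite{Ri} constructed weak solutions in $L^2$. For the same sign, Kishimoto and Tsutsumi obtained local well-posedness for $s>1$ (see \cite[Section~1]{KL}), a priori bounds for small smooth solutions when $s>1/4$ \cite{KT3}, and a global $H^1$ bound \cite{KT2}. The periodic problem behaves differently \cite{KT1,KT2}. A small-data result for $s>1/2$ was claimed in \cite{PP}, but gaps in its proof are reported in \cite{KL}.

The work closest to this one is that of Kishimoto and Lee \cite{KL}. They proved local well-posedness in $H^2$ for both signs of $\beta$, and global well-posedness in $H^2$ for $\beta<0$ with the growth bound $\exp(Ct^{4/3})$. Their sequel \cite{KL2} treats small weighted data. The recent low-regularity results for the intermediate NLS \cite{CFL,Ha} concern nonlinearities $p(-i\p_x)(|u|^2)u$, and do not cover the transport term $\cH(|u|^2)\p_xu$ in \eqref{kdnls}.

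The first result lowers the regularity to $1/2$, endpoint included. The spaces $S^s_T\subset C([0,T],H^s)$ are defined in Section~\ref{sec:gauge}.

\begin{thm}[Local well-posedness in $H^{1/2}$]\label{thm:lwp}
Let $\alpha,\beta\in\R$, $s\ge1/2$ and $r>0$. There is $T=T(s,r)>0$ such that the following hold for data in $\{\phi\in H^s:\|\phi\|_{H^{1/2}}\le r\}$.

(i) The problem \eqref{kdnls} has a solution $u\in S^s_T$, and $\phi\mapsto u$ is continuous from $H^s$ to $C([0,T],H^s)$.

(ii) The solution is unique in $S^{1/2}_T$. If $s\ge1$, it is unique in $C([0,T],H^s)$.

(iii) Any two of these solutions satisfy
\[ \|u_1-u_2\|_{L^\infty_TL^2}\le C(r)\|\phi_1-\phi_2\|_{L^2}. \]
\end{thm}

The main obstacle is that $\cH(|u|^2)$ decays only like $1/x$. Its primitive, which enters the usual gauge, grows logarithmically with a coefficient that changes in time by \eqref{mass}. We cut the frequencies of size $N$ into intervals of length $N^{1/4}$. On each interval we integrate the coefficient along the corresponding rays, as in Mizohata's condition \cite{Mi}. Gauges that depend on the sign of the frequency were used for KDNLS in \cite{KT2,KL,KL2}.

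In the dissipative case the whole range $s\ge1/2$ is global.

\begin{thm}[Global well-posedness in $H^{1/2}$]\label{thm:gwp}
Let $\alpha\in\R$ and $\beta<0$. Then \eqref{kdnls} is globally well-posed forward in time in $H^s$ for every $s\ge1/2$, and
\[ \sup_{t\ge0}\|D_x^{1/2}u(t)\|_{L^2}\le C(\|\phi\|_{L^2})\|D_x^{1/2}\phi\|_{L^2}. \]
If $\phi\in H^n$ for an integer $n\ge1$, then $\sup_{t\ge0}\|u(t)\|_{H^n}\le C(n,\|\phi\|_{H^n})$.
\end{thm}

The case $n=2$ confirms the expectation stated in \cite[Remark~6.3]{KL}. The proof adds quartic corrections to quadratic energies, as in \cite{CKSTT} and in the $H^1$ bound of \cite{KT2}. It writes the weight $|\xi|$ as an integral of rational weights, a device familiar from \cite{KVZ}. The corrections are chosen so that the remaining quartic term is a sum of squares with the sign of $\beta$.

Below $H^{1/2}$, even the weakest form of Theorem~\ref{thm:lwp}\,(iii) is false.

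\begin{thm}[Instability below $H^{1/2}$]\label{thm:inst}
Let $\alpha\in\R$, $\beta\ne0$, $s<1/2$, $\sigma\ge0$ and $\gamma>0$. There are $T_n\to0$ and smooth solutions $u_n,v_n$ on $[0,T_n]$ such that $\|u_n(0)\|_{H^s}+\|v_n(0)\|_{H^s}\to0$ and
\[ \frac{\|u_n(T_n)-v_n(T_n)\|_{H^{-\sigma}}}{\|u_n(0)-v_n(0)\|_{H^\sigma}^{\gamma}}\longrightarrow\infty . \]
\end{thm}

The proof uses Grenier's method of high-order approximation \cite{Gr}.

For most data the problem can still be solved at the critical regularity. When $\beta<0$, call a weakly continuous $u:[0,\infty)\to L^2$ a \emph{dissipative solution} if it solves \eqref{kdnls} in the sense of distributions and
\begin{equation}\label{diss}
\|u(t)\|_{L^2}^2+|\beta|\int_0^t\big\|D_x^{1/2}(|u|^2)\big\|_{L^2}^2\,dt'\le\|\phi\|_{L^2}^2\qquad(t\ge0).
\end{equation}
This inequality gives $|u|^2\in L^4_tL^2_x$, so the nonlinearity is meaningful.

\begin{thm}[Generic global well-posedness in $L^2$]\label{thm:gen}
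Let $\alpha\in\R$ and $\beta<0$. There is a dense $G_\delta$ set $\mathcal G\subset L^2$ such that each $\phi\in\mathcal G$ has exactly one dissipative solution $u$, and $u\in C([0,\infty),L^2)$. Any dissipative solutions whose data tend to $\phi$ in $L^2$ converge to $u$ in $L^\infty_TL^2$ for all $T$.
\end{thm}

The category argument is the one used for the two-dimensional Euler equations in \cite{Li,Ga}.

\begin{rem}
Theorems~\ref{thm:lwp} and \ref{thm:inst} determine exactly the Sobolev spaces on whose balls the flow is Lipschitz, or H\"older, in a weaker norm. Theorem~\ref{thm:inst} does not produce a point of discontinuity. Whether the flow extends continuously to \emph{all} of $H^s$ for $0\le s<1/2$ is not settled here.
\end{rem}

Section~\ref{sec:gauge} sets up the function spaces and the gauge, and Section~\ref{sec:useful} contains the basic estimates. Bounds for solutions and for differences are proved in Sections~\ref{sec:apriori} and \ref{sec:diff}. Theorem~\ref{thm:lwp} is deduced from them in Appendix~\ref{sec:lwp}. Section~\ref{sec:global} proves Theorem~\ref{thm:gwp}, and Section~\ref{sec:below} proves Theorems~\ref{thm:inst} and \ref{thm:gen}.

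\subsection*{Notations}
\begin{itemize}
\item Constants may depend on $\alpha,\beta$. A subscript $T$ restricts time to $[0,T]$. A \emph{smooth} solution is one in $C([0,T],H^\infty)$.
\item The Fourier transform is unitary, and $\bra{f,g}=\int f\ol g\,dx$.
\item Fix an even $\varrho\in C_0^\infty(-2,2)$ with $0\le\varrho\le1$ and $\varrho=1$ on $[-1,1]$. The operator $P_{\le K}$ has symbol $\varrho(\xi/K)$, and $P_{>K}=1-P_{\le K}$.
\item $\halbe=\alpha+\beta\cH$ has symbol $\mu(\xi)=\alpha-i\beta\sgn\xi$. We put $L=\p_t-i\p_x^2$ and $\cN(f,g,h)=\p_x[\halbe(f\ol g)h]$, so that \eqref{kdnls} reads $Lu=\cN(u,u,u)$.
\end{itemize}

\section{Function spaces and gauge transformation}\label{sec:gauge}

In Sections~\ref{sec:gauge}--\ref{sec:apriori} and in Proposition~\ref{prop:diff} we take $0<T\le1$ and
\[ \delta=10^{-2},\qquad\kappa=10^{-4},\qquad b=\tfrac12+\tfrac\kappa8. \]

\subsection{Function spaces}
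The norm of $X^{s,b}$ is $\|\bra\xi^s\bra{\tau+\xi^2}^b\mathcal F_{t,x}w\|_{L^2}$, and $X_T^{s,b}$ is the space of restrictions to $[0,T]$. We use the standard facts (see \cite[Section~2.6]{Tao})
\begin{equation}\label{duhamel}
\begin{gathered}
\|w\|_{X^{s,b}_T}\sim\|w(0)\|_{H^s}+\|1_{[0,T]}Lw\|_{X^{s,b-1}},\\
\|1_{[0,T]}F\|_{X^{s,b-1}}\sim\|F\|_{X^{s,b-1}_T}\les T^{1/4}\|F\|_{L^2_TH^s}.
\end{gathered}
\end{equation}
We adopt the right side of the first line as the norm of $X^{s,b}_T$. For smooth $w$ it is continuous in $T$.

Choose $p\in C_0^\infty(-1,1)$ with $p\geq0$ and $\sum_{j\in\mathbb Z}p(\cdot-j)=1$. Let $\Pi_j$ have symbol $p_j(\xi)=p(\xi\bra\xi^{-1/4}-j)$. Define $\xi_j$ by $\xi_j\bra{\xi_j}^{-1/4}=j$, and put $N_j=\bra{\xi_j}$. Then $p_j$ is supported in $|\xi-\xi_j|\les N_j^{1/4}$, we have $|p_j'|\les N_j^{-1/4}$, and the kernels of $\Pi_j$ are bounded in $L^1$. Set
\[ \|u\|_{S^s_T}^2=\sum_jN_j^{2s}\Big(\|\Pi_ju\|_{L^\infty_TL^2}^2+\|\Pi_ju\|_{L^6_{T,x}}^2+N_j^{-2\kappa}\|\Pi_ju\|_{X^{0,b}_T}^2\Big). \]
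By almost orthogonality, $S^s_T$ embeds in $C([0,T],H^s)\cap X^{s-\kappa,b}_T$.

\subsection{Decomposition of the nonlinearity}
Let $N_*$ be a large absolute constant. For $N_j\ge N_*$ write $N=N_j$, $K=N^\delta$, $f^\flat=P_{\le K}f$ and $\wt\Pi_j=\sum_{|i-j|\le2}\Pi_i$. Put
\begin{gather*}
A_j(g,h)=\mu(\xi_j)\ol{g^\flat}h^\flat,\qquad B_j(f,g)=\halbe P_{>N^{-2}}\big(f^\flat\ol{g^\flat}\big),\\
G_j(f,g,h)=\Pi_j\cN(\wt\Pi_jf,\wt\Pi_jg,\wt\Pi_jh),
\end{gather*}
and define $F_j$ by
\begin{equation}\label{decomp}
\Pi_j\cN(f,g,h)=i\xi_jA_j(g,h)\Pi_jf+i\xi_jB_j(f,g)\Pi_jh+(G_j+F_j)(f,g,h).
\end{equation}
Every term has its frequencies in $|\xi-\xi_j|\les N^{1/4}$.

\subsection{Gauge transformation}
Given two solutions $u_1,u_2$, possibly equal, let
\begin{equation}\label{def:a}
a=A_j(u_1,u_1)+B_j(u_2,u_2),\qquad\text{so that}\quad \im a=-\beta\sgn(\xi_j)|u_1^\flat|^2.
\end{equation}
The gauge function is $e^{-\Theta}$, where
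\[ \Theta(t,x)=\frac i2\int_{-\infty}^{x-2\xi_jt}a(0,y)\,dy+i\xi_j\int_0^ta\big(t',x-2\xi_j(t-t')\big)\,dt'. \]
It solves $(\p_t+2\xi_j\p_x)\Theta=i\xi_ja$, and hence
\begin{equation}\label{gauge}
L(e^{-\Theta}v)=e^{-\Theta}\Big[Lv-i\xi_jav+2i\Theta_x(\p_x-i\xi_j)v+i(\Theta_{xx}-\Theta_x^2)v\Big].
\end{equation}
The function $\chi=\Theta_x-\frac i2a$ vanishes at $t=0$ and solves $(\p_t+2\xi_j\p_x)\chi=-\frac i2\p_ta$. Therefore
\begin{equation}\label{chi}
\chi(t,x)=-\frac i2\int_0^t(\p_ta)\big(t',x-2\xi_j(t-t')\big)\,dt'.
\end{equation}

\section{Useful lemmas}\label{sec:useful}

\begin{lemma}\label{lem:lin}
We have
\begin{equation}\label{str}
\|w\|_{L^\infty_TL^2\cap L^6_{T,x}}\les\|w\|_{X^{0,b}_T},\qquad\|w\|_{L^2_xL^\infty_T}\les\|w\|_{X^{1/2+\kappa,b}_T}.
\end{equation}
If $\wh w$ is supported in $|\xi-c|\gtrsim N$, and $P$ has a bounded symbol supported in $|\xi|\sim N\geq1$, then
\begin{align}
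\sup_x\|w(t,x+2ct)\|_{L^2_T}&\les N^{-1/2}\|w\|_{X^{0,b}_T},\label{kato}\\
\|PF\|_{X^{0,b-1}_T}&\les N^{-1/2+\kappa/2}\|F\|_{L^1_xL^2_T}.\label{katodual}
\end{align}
Finally,
\begin{equation}\label{bil}
\|1_{D_x\ge A}(f\ol g)\|_{L^2_{t,x}}\les A^{-1/2}\|f\|_{X^{0,b}}\|g\|_{X^{0,b}}.
\end{equation}
If $f$ has frequencies $\les n$ and $1\le A\les n$, the last factor may be replaced by $n^{\kappa/2}\|g\|_{X^{0,1-b}}$.
\end{lemma}

\begin{proof}
For free solutions, \eqref{str}, \eqref{kato} and \eqref{bil} are the Strichartz estimate, the maximal function and smoothing estimates of \cite{KPV} (the latter after a Galilean transformation), and the bilinear estimate of \cite{OT}. They transfer to $X^{s,b}$ because $b>1/2$. Interpolate \eqref{kato} and \eqref{bil} with the trivial bounds $\|Pw\|_{L^\infty_xL^2_t}\les N^{1/2}\|w\|_{L^2}$ and $\|f\ol g\|_{L^2}\les n^{1/2}\|f\|_{X^{0,b}}\|g\|_{L^2}$, with parameter $(2b-1)/b<\kappa/2$. This gives the dual of \eqref{katodual} and the last assertion.
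\end{proof}

\begin{lemma}\label{lem:coef}
Let $N=N_j\ge N_*$, and let $C_j$ be $A_j$ or $B_j$. Then
\[ \|C_j(f,g)\|_{L^1_xL^\infty_T}\les\min\Big\{N^{\kappa/4}\|f\|_{S^{1/2}_T}\|g\|_{S^{1/2}_T},\ N^\delta\|f\|_{S^0_T}\|g\|_{S^{1/2}_T}\Big\}, \]
and $f,g$ may be exchanged on the right. If the solutions in \eqref{def:a} have $S^{1/2}_T$ norms at most $R$, where $R\ge1$, then
\[ \|\re\Theta\|_{L^\infty}\les\|u_1\|_{X^{0,b}_T}^2,\qquad\|\chi\|_{L^\infty}+\|\chi_x\|_{L^\infty}\les R^4N^{-1/2+4\delta}. \]
\end{lemma}

\begin{proof}
By \eqref{str}, $\|f^\flat\|_{L^2_xL^\infty_T}\les K^{1/2-s+2\kappa}\|f\|_{S^s_T}$ for $s=0,\frac12$. On frequencies $\le4K$, the operator $\halbe P_{>N^{-2}}$ is convolution with a kernel of $L^1$ norm $O(\log N)$. These facts give the first claim. The bound on $\re\Theta$ follows from \eqref{def:a} and from \eqref{kato} with $c=\xi_j$.

By the equation and Bernstein's inequality, $\|\p_tu_i^\flat\|_{L^\infty}\les K^{5/2}R^3$. By \eqref{kato}, the integral of $|u_i^\flat|$ along any ray in \eqref{chi} is $\les N^{-1/2}R$. Convolution costs $\log N$, and one $x$-derivative costs $K$. The bound on $\chi$ and $\chi_x$ follows.
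\end{proof}

\begin{lemma}\label{lem:tri}
Let $(s_1,s_2,s_3)$ be a permutation of $(s,\frac12,\frac12)$. Assume that $s=0$, or that $s\ge\frac12$ and $f_1=f_2=f_3$. Put $Q=\prod_i\|f_i\|_{S^{s_i}_T}$. Then
\[ \sum_{N_j\ge N_*}N_j^{2s}\Big(\|G_j(f_1,f_2,f_3)\|_{L^2_{T,x}}^2+N_j^{4\kappa}\|F_j(f_1,f_2,f_3)\|_{X^{0,b-1}_T}^2\Big)\les_sQ^2. \]
Also $\|\Pi_j\cN(f_1,f_2,f_3)\|_{L^2_{T,x}}\les N_j^{3/2}Q$ for every $j$.
\end{lemma}

\begin{proof}
The last claim follows from Bernstein's inequality and $H^{1/2}\subset L^4$. The bound for $G_j$ follows from $\|G_j\|_{L^2}\les N_j\prod_i\|\wt\Pi_jf_i\|_{L^6}$.

For $F_j$, extend the inputs to all times and localize them to dyadic frequencies $\ge1$, whose decreasing rearrangement is $n_1\ge n_2\ge n_3$. The output vanishes unless $N_j\les n_1$. We claim that
\begin{equation}\label{dyadic}
\Big(\sum_{N_j\sim N}\|F_j\|_{X^{0,b-1}}^2\Big)^{1/2}\les n_1^{-\delta/3}(n_2n_3)^{1/2}\prod_i\|f_i\|_{X^{0,b}}.
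\end{equation}
This suffices. Indeed, passing to the $X^{s_i-\kappa,b}$ norms and inserting the weight $N^{s+2\kappa}$ leaves the summable factor $n_1^{5\kappa-\delta/3}$. (When $s\ge\frac12$, assign the index $s$ to the highest frequency.)

To prove \eqref{dyadic}, pair $F_j$ with $v_j$ supported in $|\xi-\xi_j|\les N^{1/4}$, where $\sum_j\|v_j\|_{X^{0,1-b}}^2\le1$. Replace all space-time Fourier transforms by their moduli. By bounded overlap, $v=\sum v_j$ is bounded in $X^{0,1-b}$. Let $\zeta_1,\zeta_2,\zeta_3$ be the input frequencies, and let $\xi=\zeta_1-\zeta_2+\zeta_3$. The symbol of $F_j$ is $O(N)$.

Where $|\xi-\zeta_3|\ge A$, apply \eqref{bil} to $f_1\ol{f_2}$ and $f_3\ol v$. Where $|\xi-\zeta_1|\ge A$, apply it to $f_3\ol{f_2}$ and $f_1\ol v$. Thus a symbol of size $m$ supported in $\max(|\xi-\zeta_1|,|\xi-\zeta_3|)\ge A$ contributes the constant
\begin{equation}\label{twice}
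mA^{-1}n_1^{\kappa/2}.
\end{equation}
We may take $A\sim n_1$ unless $n_3\sim n_1\sim N$.

\emph{Case 1: $n_3\sim n_1\sim N$.} Since $G_j$ has been subtracted, we may take $A\sim N^{1/4}$. Then \eqref{twice} is $N^{3/4+\kappa/2}$, while $(n_2n_3)^{1/2}\sim N$.

\emph{Case 2: $n_2\gtrsim K$, outside Case 1.} Now \eqref{twice} is $\les n_1^{\kappa/2}$. Either $n_1\sim N$ or $n_2\sim n_1$, so $n_2^{1/2}\gtrsim n_1^{\delta/2}$. This gives \eqref{dyadic}.

\emph{Case 3: $n_2\ll K$, and $f_1$ or $f_3$ has the high frequency.} Here $n_1\sim N$. If $f_1$ is high, the symbol is
\[ i\mu(\xi_j)\big(\xi p_j(\xi)-\xi_jp_j(\zeta_1)\big)=O(N^{3/4+\delta}), \]
and \eqref{twice} is $N^{-1/4+\delta+\kappa/2}$. If $f_3$ is high, the same holds apart from the term $i\xi_j\halbe P_{\le N^{-2}}(f_1\ol{f_2})\Pi_jf_3$. By Bernstein's inequality, its $L^2_{t,x}$ norm is $\les N^{-1}\|f_1\|_{L^\infty L^2}\|f_2\|_{L^\infty L^2}\|\Pi_jf_3\|_{L^2_{t,x}}$.

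\emph{Case 4: $n_2\ll K$, and $f_2$ has the high frequency.} The alternating sum of the four modulations is $2(\xi-\zeta_1)(\xi-\zeta_3)$, which has size $N^2$. So one of the four functions has modulation $\gtrsim N^2$, and gains $N^{-1+\kappa/4}$ in $L^2_{t,x}$.
\begin{itemize}
\item If it is $v$, put $f_1\ol{f_2}\in L^2_{t,x}$ and $f_3\in L^\infty_{t,x}$.
\item If it is $f_2$, put $f_3\ol v\in L^2_{t,x}$ and $f_1\in L^\infty_{t,x}$.
\item If it is $f_1$, put $f_1\in L^2_tL^\infty_x$, $f_2\in L^\infty_tL^2_x$ and $f_3\ol v\in L^2_{t,x}$. The case of $f_3$ is symmetric.
\end{itemize}
By \eqref{bil} and Bernstein's inequality, the constant is $\les N^{-1/2+\kappa}K^{1/2}$ in each case.
\end{proof}

\section{A priori bounds}\label{sec:apriori}

We first estimate the linear equation on a single frequency interval.

\begin{prop}\label{prop:lin}
Let $u_1,u_2$ be solutions with $S^{1/2}_T$ norms at most $R$, where $R\geq1$, and let $\|u_1\|_{X^{0,b}_T}\le r$. Let $N=N_j\ge N_0(r,R)$, and define $a$ by \eqref{def:a}. Suppose that $w\in X^{0,b}_T$ solves
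\[ Lw=i\xi_jaw+F+G, \]
where $w$ and $F$ have frequencies in $|\xi-\xi_j|\les N^{1/4}$. Then
\[ \|w\|_{L^\infty_TL^2\cap L^6_{T,x}}+N^{-\kappa}\|w\|_{X^{0,b}_T}\le C(r)\,I, \]
where $I=\|w(0)\|_{L^2}+N^\kappa\|F\|_{X^{0,b-1}_T}+T^{1/4}\|G\|_{L^2_{T,x}}$.
\end{prop}

\begin{proof}
Let $\|f\|_Y=\|f\|_{L^\infty_TL^2\cap L^6_{T,x}}+N^{1/2}\|f\|_{L^\infty_xL^2_T}$. This norm is translation invariant in $x$ and monotone in $|f|$. On frequencies $\sim N$ it is controlled by the $X^{0,b}_T$ norm. By Lemma~\ref{lem:coef} and Bernstein's inequality,
\[ \|a\|_{L^1_xL^\infty_T}+K^{-1}\big(\|a_x\|_{L^1_xL^\infty_T}+\|a\|_{L^\infty}\big)\les R^2N^{\kappa/4},\qquad\|e^{\pm\Theta}\|_{L^\infty}\le C(r). \]

Solve $L\Phi=F$ with $\Phi(0)=0$, so that $\|\Phi\|_Y\les\|F\|_{X^{0,b-1}_T}$. Put $v=w-\Phi$ and $z=e^{-\Theta}v$. By \eqref{gauge}, $Lz=e^{-\Theta}(H_1+H_2)$, where
\begin{align*}
H_1&=i\xi_ja\Phi-a(\p_x-i\xi_j)v+\big(-\tfrac12a_x+\tfrac i4a^2+a\chi\big)v,\\
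H_2&=G+2i\chi(\p_x-i\xi_j)v+i(\chi_x-\chi^2)v.
\end{align*}
On $v$, the operator $\p_x-i\xi_j$ is convolution with a kernel of $L^1$ norm $O(N^{1/4})$. Hence
\begin{align*}
N^{-1/2+\kappa/2}\|H_1\|_{L^1_xL^2_T}&\les R^2N^{3\kappa/4}\|F\|_{X^{0,b-1}_T}+C(R)N^{-1/2}\|v\|_Y,\\
\|H_2\|_{L^2_{T,x}}&\le\|G\|_{L^2_{T,x}}+C(R)N^{-1/5}\|v\|_Y.
\end{align*}
Let $P$ have symbol $\varrho(4(\xi-\xi_j)/N)$. For $N\ge N_0$, \eqref{duhamel} and \eqref{katodual} give
\[ \|Pz\|_Y\le C(r)I+C(r,R)N^{-1/5}\|v\|_Y. \]
Since $Pv=v$, we have $z-Pz=[e^{-\Theta},P]v$. The mean value theorem, applied under the kernel of $P$, gives
\[ \|z-Pz\|_Y\le C(r)N^{-1}\|\Theta_x\|_{L^\infty}\|v\|_Y\le C(r,R)N^{-1/2}\|v\|_Y. \]
As $\|v\|_Y\le C(r)\|z\|_Y$, we can absorb the error terms for large $N_0$. This yields $\|w\|_Y\le C(r)I$.

Finally, \eqref{katodual} gives $\|\xi_jaw\|_{X^{0,b-1}_T}\les R^2N^{3\kappa/4}\|w\|_Y$, and the $X^{0,b}_T$ bound follows from \eqref{duhamel}.
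\end{proof}

\begin{prop}[$H^s$ a priori bound]\label{prop:apriori}
For $s\ge1/2$ and $r\ge1$ there is $T_0(s,r)>0$ with the following property. If $u$ is a smooth solution on $[0,T]$, $T\le T_0$ and $\|\phi\|_{H^{1/2}}\le r$, then
\[ \|u\|_{S^s_T}\le C(s,r)\|\phi\|_{H^s}. \]
\end{prop}

\begin{proof}
Suppose that $\|u\|_{S^{1/2}_T}\le R$. For any $N_1$, use \eqref{duhamel} and the last claim of Lemma~\ref{lem:tri} on the intervals with $N_j\le N_1$, and the definition of $S^{1/2}_T$ on the others. This gives
\[ \|u\|_{X^{0,b}_T}\les r+C(N_1)T^{1/4}R^3+N_1^{\kappa-1/2}R. \]
Hence $\|u\|_{X^{0,b}_T}\les r$ for $T\le T(R)$, with a constant \emph{independent of $R$}.

For $N_j\ge N_0$, apply Proposition~\ref{prop:lin} to $\Pi_ju$, using \eqref{decomp} and $u_1=u_2=u$. For $N_j<N_0$, use \eqref{duhamel} again. Summing by Lemma~\ref{lem:tri}, we get
\begin{equation}\label{boot}
\|u\|_{S^s_T}\le C(s,r)\Big(\|\phi\|_{H^s}+\big(N_0^{-\kappa}+C(s,N_0)T^{1/4}\big)R^2\|u\|_{S^s_T}\Big).
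\end{equation}
The last term is absorbed if we choose first $N_0$ large and then $T$ small, depending on $s,r,R$.

Take $s=\frac12$, and let $R$ be a large multiple of $C(\frac12,r)r$. The norm $\|u\|_{S^{1/2}_T}$ is continuous in $T$, and its limit as $T\to0$ is $\les r$. A continuity argument therefore justifies the assumption $\|u\|_{S^{1/2}_T}\le R$. Now \eqref{boot} gives the claim for every $s$.
\end{proof}

\section{A priori bounds for difference}\label{sec:diff}

\begin{prop}[$L^2$ bound for difference]\label{prop:diff}
If $u_1,u_2$ are solutions with $S^{1/2}_T$ norms at most $R$ and $T\le T_1(R)$, then
\[ \|u_1-u_2\|_{S^0_T}\le C(R)\|u_1(0)-u_2(0)\|_{L^2}. \]
\end{prop}

\begin{proof}
The difference $w=u_1-u_2$ solves
\[ Lw=\cN(w,u_1,u_1)+\cN(u_2,w,u_1)+\cN(u_2,u_2,w). \]
By \eqref{decomp}, $L\Pi_jw-i\xi_ja\Pi_jw$ is the sum of three terms $G_j$, three terms $F_j$, and
\[ F_j'=i\xi_j\big[B_j(w,u_1)+B_j(u_2,w)\big]\Pi_ju_1+i\xi_j\big[A_j(w,u_1)+A_j(u_2,w)\big]\Pi_ju_2. \]
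By \eqref{kato}, \eqref{katodual} and Lemma~\ref{lem:coef},
\[ \|F_j'\|_{X^{0,b-1}_T}\les N_j^{\delta+\kappa/2}R\|w\|_{S^0_T}\sum_{i=1,2}\|\Pi_ju_i\|_{X^{0,b}_T}. \]
Thus $\sum_jN_j^{4\kappa}\|F_j'\|_{X^{0,b-1}_T}^2\les R^4\|w\|_{S^0_T}^2$. Proposition~\ref{prop:lin} with $r\sim R$ and Lemma~\ref{lem:tri} with $s=0$ now give \eqref{boot} for $w$, with $s=0$. We absorb its last term as before.
\end{proof}

For $\beta<0$, a rough solution can also be compared with a smooth approximate one.

\begin{prop}[Weak-strong stability]\label{prop:ws}
Let $\beta<0$, $T>0$, $U\in C^1([0,T],H^\infty)$, and let $u$ be a dissipative solution. Put
\begin{gather*}
\mathcal R=LU-\cN(U,U,U),\qquad e_0=\|u(0)-U(0)\|_{L^2}+\|\mathcal R\|_{L^1_TL^2},\\
\Omega=1+\|\p_x\halbe(|U|^2)\|_{L^\infty}+\|U\|_{L^\infty}\|U_x\|_{L^\infty}.
\end{gather*}
Then $\|u-U\|_{L^\infty_TL^2}\le Ce^{C\Omega T}e_0$, provided that the right side is less than $\|U_x\|_{L^\infty}^{-2}$.
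\end{prop}

\begin{proof}
Write $w=u-U$, $y=\|w\|_{L^2}^2$, $V_U=\halbe(|U|^2)$, $\nu=|u|^2-|U|^2$ and $d=\|D_x^{1/2}\nu\|_{L^2}$. Testing the equation for $u$ with $U$ gives
\[ \frac d{dt}\re\bra{u,U}=\int\p_xV_U\re(u\ol U)-\int(\halbe\nu)\re(u\ol{U_x})+\re\bra{u,\mathcal R}. \]
Combine this with \eqref{diss}, the $L^2$ identity for $U$, and $2\re(u\ol U)=|u|^2+|U|^2-|w|^2$. We obtain
\[ y(t)\le y(0)+\int_0^t\Big[\beta d^2+\int\p_xV_U|w|^2+2\int(\halbe\nu)\re(w\ol{U_x})-2\re\bra{\mathcal R,w}\Big]dt'. \]
Since $\nu=2\re(U\ol w)+|w|^2$, splitting at frequency $\lambda$ gives
\[ \|\nu\|_{L^2}\les\|U\|_{L^\infty}y^{1/2}+\lambda^{1/2}y+\lambda^{-1/2}d. \]
Optimizing in $\lambda$, we replace the last two terms by $y^{1/2}d^{1/2}$. By Young's inequality, the bracket is then at most
\[ C\big(\Omega y+\|U_x\|_{L^\infty}^{4/3}y^{4/3}+\|\mathcal R\|_{L^2}y^{1/2}\big). \]
The middle term is at most $y$ while $y^{1/2}\le\|U_x\|_{L^\infty}^{-2}$. Apply Gronwall's inequality and a continuity argument to the resulting continuous majorant of $y$.
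\end{proof}

\section{Proof of global bounds}\label{sec:global}

In this section $\beta<0$ and $u$ is a smooth solution on $[0,T]$. We prove the two bounds of Theorem~\ref{thm:gwp} with constants independent of $T$. They extend to rough data by Theorem~\ref{thm:lwp}\,(i). Since the existence time there depends only on $s$ and the $H^{1/2}$ norm, Theorem~\ref{thm:gwp} follows.

Write $\rho=|u|^2$, $V=\halbe\rho$ and $d_\ell=\|D_x^{\ell+1/2}\rho\|_{L^2}$. Constants may now depend on an upper bound for $\|\phi\|_{L^2}$. By \eqref{mass} and the Gagliardo--Nirenberg inequality,
\begin{equation}\label{amp}
\int_0^Td_0^2\,dt\les1,\qquad\|u\|_{L^P}^2=\|\rho\|_{L^{P/2}}\les d_0^{1-2/P}\quad(2\le P<\infty).
\end{equation}

\subsection{Modified energies}
For a symbol $q(\xi,\eta)$ let
\[ \rho_q(x)=\frac1{2\pi}\iint q(\xi,\eta)\wh u(\xi)\ol{\wh u(\eta)}e^{i(\xi-\eta)x}\,d\xi\,d\eta, \]
so that $\rho_1=\rho$. For a symbol $\Psi$ on the hyperplane $\xi-\eta=\xi'-\eta'=:k$ let
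\[ \Lambda(\Psi)=\frac1{2\pi}\iiint\mu(k)\Psi\,\wh u(\xi)\ol{\wh u(\eta)}\,\ol{\wh u(\xi')}\wh u(\eta')\,d\xi\,d\eta\,d\eta'. \]
Given a real weight $m$, put $E_m=\int m|\wh u|^2d\xi$ and $\Gamma(\xi,\eta)=\frac{\xi m(\xi)-\eta m(\eta)}{\xi-\eta}$. Then
\[ \frac d{dt}E_m=\bra{[m(-i\p_x)\p_x,V]u,u}=\bra{V_x,\rho_\Gamma}=\Lambda\big(ik\Gamma(\xi',\eta')\big). \]
Suppose that $\Gamma=\sum_l|q_l|^2$, a finite sum, and define
\begin{equation}\label{Psi}
\Psi=\sum_l\frac{q_l(\xi',\eta')-q_l(\xi,\eta)}{\xi-\xi'}\,\ol{q_l(\xi',\eta')},\qquad\cD=\sum_l\|D_x^{1/2}\rho_{q_l}\|_{L^2}^2.
\end{equation}
Then $\Gamma(\xi',\eta')=\sum_lq_l(\xi,\eta)\ol{q_l(\xi',\eta')}+(\xi-\xi')\Psi$. Since $ik\mu(k)=i\alpha k+\beta|k|$, it follows that
\[ \frac d{dt}E_m=\beta\cD+\re\Lambda\big(ik(\xi-\xi')\Psi\big). \]
The linear flow contributes $\Lambda(-2ik(\xi-\xi')\Psi)$ to $\frac d{dt}\Lambda(\Psi)$. Hence
\begin{equation}\label{modified}
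\frac d{dt}\Big(E_m+\frac12\re\Lambda(\Psi)\Big)=\beta\cD+\frac12\re\cE,
\end{equation}
where $\cE$ is the contribution of $\p_x(Vu)$ to $\frac d{dt}\Lambda(\Psi)$.

In our applications $\Lambda(\Psi)$ is a finite linear combination of forms
\[ \lambda(A)=\bra{\halbe f,g},\qquad f=u_1\ol{u_2},\quad g=u_3\ol{u_4},\quad u_i=A_iu, \]
with Fourier multipliers $A=(A_1,\dots,A_4)$. The nonlinear part of $\p_tu_i$ is $V\p_xu_i+[A_i\p_x,V]u$. So $\lambda(A)$ contributes to $\cE$ the quantity
\begin{equation}\label{error}
\cE(A)=\big\langle[\halbe,V]\p_xf-V_x\halbe f,\,g\big\rangle+\sum_{i=1}^4\lambda_i(A),
\end{equation}
where $\lambda_i(A)$ is $\lambda(A)$ with $u_i$ replaced by $[A_i\p_x,V]u$. For the first term we use Calder\'on's commutator estimate \cite{Ca}:
\begin{equation}\label{calderon}
\|[\cH,V]\p_xf\|_{L^r}\les\|V_x\|_{L^q}\|f\|_{L^p},\qquad\tfrac1r=\tfrac1p+\tfrac1q,\quad p,q,r\in(1,\infty).
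\end{equation}

\subsection{Global bound in $H^{1/2}$}

\begin{prop}\label{prop:half}
The quantity $E(t)=\|D_x^{1/2}u(t)\|_{L^2}^2$ satisfies $E(t)\les E(0)$.
\end{prop}

\begin{proof}
Let $m_N=\xi^2/(N^2+\xi^2)$, so that $|\xi|=\frac2\pi\int_0^\infty m_N\,dN$. We apply \eqref{modified} to each $m_N$.

\emph{Step 1: the symbols.} Take $N=1$ and $\omega(\xi)=(1+i\xi)^{-1}$. Then
\[ \Gamma=\frac{\xi^2+\xi\eta+\eta^2+\xi^2\eta^2}{(1+\xi^2)(1+\eta^2)}=\sum_{l=1}^4|q_l|^2,\qquad
(q_l)_l=\Big(\frac\xi{\sqrt2},\frac\eta{\sqrt2},\frac{\xi+\eta}{\sqrt2},\xi\eta\Big)\omega(\xi)\omega(\eta). \]
The identity $1=\big[k^{-1}(\xi-\eta)+i(\xi+\eta)-\xi\eta\big]\omega(\xi)\omega(\eta)$ shows that
\[ \min(1,k^2)|\wh\rho(k)|^2\les\sum_l|\wh{\rho_{q_l}}(k)|^2. \]
After rescaling and integrating in $N$, we obtain $\int_0^\infty\cD_N\,dN\gtrsim\|\rho_x\|_{L^2}^2$.

Each $q_l$ is a product $f(\xi)h(\eta)$, or a sum of two, with $f,h$ in the span of $1$ and $\omega$. Moreover,
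\[ \omega(\xi')-\omega(\xi)=i(\xi-\xi')\omega(\xi)\omega(\xi'),\qquad|\omega|^2=\tfrac12(\omega+\ol\omega),\qquad\eta-\eta'=\xi-\xi'. \]
Hence $\Psi$ is a linear combination of products of four factors, one for each variable. Each factor is $1$, $\omega$ or $\ol\omega$, and no product consists of $1$'s only. The coefficients add up to $\Psi(0)$, which vanishes because $q_l(0,0)=0$. By scaling,
\begin{equation}\label{blocks}
\Lambda(\Psi_N)=\frac1N\sum_Ac_A\lambda(A),\qquad\cE_N=\frac1N\sum_Ac_A\cE(A),\qquad\sum_Ac_A=0.
\end{equation}
Here the $c_A$ do not depend on $N$, each $A_i$ is $1$ or $N(N\pm\p_x)^{-1}$, and $A\ne\mathbf1:=(1,1,1,1)$. For all these operators,
\[ [A_i\p_x,V]u=A_i(V_xu_i). \]

\emph{Step 2: the errors.} By \eqref{error}, \eqref{calderon} and H\"older's inequality,
\[ |\cE(A)|\les\|V_x\|_{L^2}\prod_i\|u_i\|_{L^8}\les\|\rho_x\|_{L^2}\|u\|_{L^8}^3N^{3/8}. \]
The last step uses $\|A_iu\|_{L^8}\les N^{3/8}\|u\|_{L^2}$ for an index with $A_i\ne1$.

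We also have
\[ |\cE(A)-\cE(\mathbf1)|\les\|\rho_x\|_{L^2}\|u\|_{L^8}^3N^{-1/8}E^{1/2}. \]
To see this, replace the operators by $1$ one at a time. Sobolev's inequality gives $\|u(\cdot+y)-u\|_{L^8}\les|y|^{1/8}E^{1/2}$. An operator $A_i\ne1$ is an average of translations with density $Ne^{-N|y|}$ on a half-line. Therefore $\|(A_i-1)u\|_{L^8}\les N^{-1/8}E^{1/2}$, which handles each $u_i$.

The outer operator in $A_i(V_xu_i)$ is moved by duality onto the other three factors. For $i=1$ these form $u_2\halbe^*g$, and the other indices are similar. Translations commute with $\cH$, so the same argument gives
\[ \|(A_1^*-1)(u_2\halbe^*g)\|_{L^{8/3}}\les\|u\|_{L^8}^2N^{-1/8}E^{1/2}. \]
We pair this with $V_xu_1\in L^{8/5}$.

By \eqref{blocks}, we may use the first bound for $N\le E$ and the second for $N>E$. The same reasoning in $L^4$ applies to $\lambda(A)$, with the factors $N^{1/4}$ and $N^{-1/4}E^{1/2}$. We conclude that
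\[ \int_0^\infty|\cE_N|\,dN\les\|\rho_x\|_{L^2}\|u\|_{L^8}^3E^{3/8},\qquad\int_0^\infty|\Lambda(\Psi_N)|\,dN\les\|u\|_{L^4}^3E^{1/4}. \]

By \eqref{amp}, $\|u\|_{L^8}^3\les d_0^{9/8}$. Also $d_0^2\le\|\rho\|_{L^2}\|\rho_x\|_{L^2}\les E^{1/2}\|\rho_x\|_{L^2}$. So the first integral is
\[ \les\|\rho_x\|_{L^2}^{9/8}(d_0^2E)^{7/16}. \]
Put $\wt E=E+\frac1\pi\re\int_0^\infty\Lambda(\Psi_N)\,dN$, and integrate \eqref{modified} in $t$ and $N$. By Young's inequality the dissipation absorbs $\|\rho_x\|_{L^2}$, and we get
\begin{equation}\label{Etilde}
\wt E(t)\le\wt E(t_0)+C\int_{t_0}^td_0^2E\,dt',\qquad|\wt E-E|\les\|u\|_{L^4}^3E^{1/4}\les E.
\end{equation}

\emph{Step 3: coercivity.} Let $I=[t_0,t_1]$ satisfy $\int_Id_0^2\le S\le1$. Put $E_*=\sup_IE$ and $\tau=S^{1/2}E_*^{-2}$. For $n=\tau^{-1/2}$, the equation and $\|Vu\|_{L^2}\les E$ give
\[ \|P_{>n}u\|_{L^2}+\tau\|\p_tP_{\le n}u\|_{L^2}\les(E_*/n)^{1/2}+\tau\big(n^{3/2}E_*^{1/2}+nE_*\big)\les S^{1/8}. \]
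Thus, for $t,t'\in I$ with $|t-t'|\le\tau$,
\[ \|u(t)-u(t')\|_{L^4}^4\les\|u(t)-u(t')\|_{L^2}^2E_*\les S^{1/4}E_*. \]
If $t\le t_0+\tau$, choose $t'=t_0$. Otherwise choose $t'\in[t-\tau,t]$ with $d_0(t')^2\le S/\tau$, so that $\|u(t')\|_{L^4}^4\les S^{1/4}E_*$ by \eqref{amp}. In both cases,
\[ \|u(t)\|_{L^4}^4\les E(t_0)+S^{1/4}E_*. \]
Inserting this in \eqref{Etilde}, we find
\[ E_*\les E(t_0)+SE_*+\big(E(t_0)+S^{1/4}E_*\big)^{3/4}E_*^{1/4}. \]
Hence $E_*\les E(t_0)$ if $S$ is small in terms of $\|\phi\|_{L^2}$. By \eqref{amp}, $[0,T]$ is a union of $O(1/S)$ such intervals.
\end{proof}

\subsection{Global bounds in $H^n$}

\begin{prop}\label{prop:Hn}
For each integer $n\ge1$,
\[ \sup_{t\le T}\|u(t)\|_{H^n}^2+\int_0^Td_n^2\,dt\le C(n,\|\phi\|_{H^n}). \]
\end{prop}

\begin{proof}
We use induction on $n$, and let constants depend on $n$ and $\|\phi\|_{H^n}$. Take $m=\xi^{2n}$ and write $E=E_m$. Then $\Gamma$ is a positive definite binary form of degree $2n$. So $\Gamma=c(\xi-\eta)^{2n}+|q|^2$ for some $c>0$ and some complex form $q$ of degree $n$. Thus $\cD\ge cd_n^2$, and $\Psi$ is a homogeneous polynomial of degree $2n-1$. Using the relation $\xi-\eta=\xi'-\eta'$, we may assume that no variable has exponent above $n$. That is, $A_i=\p_x^{\nu_i}$ with $\nu_i\le n$ and $\sum\nu_i=2n-1$.

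We use the Gagliardo--Nirenberg inequality
\[ \|\p_x^\nu u\|_{L^{p_\nu}}\les\|u\|_{L^P}^{1-\nu/n}E^{\nu/(2n)},\qquad\frac1{p_\nu}=\frac{1-\nu/n}P+\frac\nu{2n}. \]
Proposition~\ref{prop:half} gives $\|u\|_{L^P}\les1$ for $2\le P<\infty$. With $P=4n+2$ we obtain $|\Lambda(\Psi)|\les E^{1-1/(2n)}$.

Expand the commutators in \eqref{error} by the Leibniz rule, and integrate by parts once in the terms that contain $\p_x^{n+1}V$. Every term then contains $\p_x^\ell V$ with $1\le\ell\le n$. The four copies of $u$ carry $2n-\ell$ derivatives in total, and at most $n$ each. With $P=8n$, H\"older's inequality and \eqref{calderon} bound such a term by
\[ \|\p_x^\ell V\|_{L^{q_\ell}}\|u\|_{L^P}^{2+\ell/n}E^{1-\ell/(2n)},\qquad\frac1{q_\ell}=\frac{4\ell-2-\ell/n}{8n}\in\big(0,\tfrac12\big). \]
Here $\|\p_x^\ell V\|_{L^{q_\ell}}\les d_0+d_\ell$ by Sobolev's inequality. Also $\|u\|_{L^P}^{2+\ell/n}\les d_0$, by \eqref{amp} and $\|u\|_{L^P}\les1$. For $\ell=n$ we absorb $d_n$ into the dissipation. Thus
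\[ \frac d{dt}\Big(E+\frac12\re\Lambda(\Psi)\Big)+c'd_n^2\les\sum_{0\le\ell<n}d_\ell^2\,(1+E) \]
for some $c'>0$. The sum is integrable in time by \eqref{amp} and the induction hypothesis. Gronwall's inequality finishes the proof.
\end{proof}

\section{The flow below $H^{1/2}$}\label{sec:below}

\begin{proof}[Proof of Theorem~\ref{thm:inst}]
We may assume that $0\le s<\frac12$ and that $\sigma\geq1$ is an integer. Fix an integer $p$ with $p(\frac12-s)>1$. Let $h\to0$ and $N=h^{-p}$.

\emph{Step 1: the profile equation.} Take $\psi_0\in C_0^\infty$ with $0\le\psi_0\le1$ and $\psi_0=1$ on an interval, and put $V_0=\halbe(\psi_0^2)$. For a large fixed $k$, we look for approximate solutions
\[ U=N^{-1/2}e^{i(Nx-N^2t)}e^{itV_0(y)}Z(t,y,\theta),\qquad y=h(x-2Nt),\quad\theta=k(x-2Nt), \]
where $Z$ is a trigonometric polynomial in $\theta$ with coefficients in $H^\infty_y$.

Let $\wt\cH$ act on $F(y)e^{il\theta}$ as $\halbe$ in $y$ if $l=0$, and as multiplication by $\mu(l)$ if $l\ne0$. Replacing $\halbe$ by $\wt\cH$ is exact for $l=0$. For $l\neq0$ it costs $O(h^m)$ in $H^1_x$ for every $m$, with a constant given by a Sobolev norm of $F$, because $\wh F$ decays rapidly. Up to this error, \eqref{kdnls} becomes
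\begin{equation}\label{profile}
\p_tZ=i\mathfrak D^2Z+(i+h^p\mathfrak D)\big[\wt\cH(|Z|^2)Z\big]-iV_0Z,\qquad\mathfrak D=k\p_\theta+h(\p_y+itV_0').
\end{equation}

\emph{Step 2: the linearized flow.} For $h=0$, the function $\psi_0$ is a stationary solution of \eqref{profile}. The linearization at $\psi_0$ is
\[ \p_tZ=\mathcal LZ:=ik^2\p_\theta^2Z+2i\psi_0\wt\cH(\psi_0\re Z). \]
Let $P_l,Q_l$ be the Fourier coefficients in $\theta$ of $\re Z$ and $\im Z$. For $l=0$ we have $\p_tP_0=0$ and $\p_tQ_0=2\psi_0\halbe(\psi_0P_0)$, so the growth is at most linear. For $l\ne0$,
\[ \p_tP_l=k^2l^2Q_l,\qquad\p_tQ_l=\big(-k^2l^2+2\psi_0^2\mu(l)\big)P_l. \]
The eigenvalues are $\pm\lambda_l(\psi_0(y)^2)$, where
\[ \lambda_l(z)=ik^2l^2\Big(1-\frac{2z\mu(l)}{k^2l^2}\Big)^{1/2},\qquad\re\lambda_l'(z)=-\beta\sgn l+O(k^{-2})\quad(0\le z\le1). \]
Since $\beta\ne0$, we can fix $k$ so large that $c=|\re\lambda_{\pm1}(1)|$ is positive, $|\re\lambda_{\pm1}(z)|\le c$, and $|\re\lambda_l(z)|\le2c$ for all $l$ and $z\in[0,1]$. The matrices are smoothly diagonalizable in $y$. So in every $H^m_y$, up to powers of $\bra t$, the harmonics $l=\pm1$ grow at most like $e^{ct}$, and any fixed harmonic grows at most like $e^{2ct}$.

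Choose a real $0\ne\psi_1\in C_0^\infty$ supported where $\psi_0=1$, and let $\lambda\in\{\pm\lambda_1(1)\}$ have real part $c$. Then
\[ Z_{1,0}=\psi_1(y)\Big[\re\big(e^{\lambda t+i\theta}\big)+i\re\big(k^{-2}\lambda e^{\lambda t+i\theta}\big)\Big] \]
solves the linearized equation.

\emph{Step 3: approximate solutions.} Put $Z_{0,0}=\psi_0$ and $Z=\sum_{j+n\le J}\ve^jh^nZ_{j,n}$. For the remaining pairs $(j,n)$, set $Z_{j,n}(0)=0$ and match powers of $\ve$ and $h$ in \eqref{profile}. Then $(\p_t-\mathcal L)Z_{j,n}$ is a finite sum of linear and trilinear expressions in earlier profiles and their derivatives. The first indices in each expression add up to $j$, and the coefficients are polynomial in $t$. By induction and Step 2, $Z_{j,n}$ has degree at most $j$ in $\theta$, and
\[ \|Z_{j,n}(t)\|_{H^m}\les\bra t^{C}e^{jct}\qquad\text{for every }m, \]
with constants depending on $j,n,m$.

Fix a large $A$. Put $\ve=h^{A+1}$ and $T_h=A|\log h|/c$, so that $\ve e^{ct}\le h$ on $[0,T_h]$. Let $U^\ve$ be the resulting function $U$, and let $U^0$ be the one with $\ve=0$. Both solve \eqref{kdnls} on $[0,T_h]$ up to $O(h^J)$ in $L^2$. Both are $O(N^{s-1/2}h^{-1/2})=O(h^{1/2})$ in $H^s$.

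The difference $W=U^\ve-U^0$ corresponds to the profile $\ve Z_{1,0}+O(h^2|\log h|^C)$, and exactly to $\ve Z_{1,0}$ at $t=0$. Hence
\[ \|W(0)\|_{H^\sigma}\les N^\sigma\ve,\qquad\|W(T_h)\|_{L^2}\sim N^{-1/2}h^{1/2},\qquad\|W(T_h)\|_{H^\sigma}\les N^{\sigma-1/2}h^{1/2}. \]
By interpolation, $\|W(T_h)\|_{H^{-\sigma}}\gtrsim N^{-\sigma-1}$.

\emph{Step 4: exact solutions.} Let $U$ be $U^\ve$ or $U^0$. If $\beta<0$, let $u$ be the smooth solution with $u(0)=U(0)$. If $\beta>0$, prescribe $u(T_h)=U(T_h)$ and solve backward, which is the dissipative direction by reflection. In both cases Theorem~\ref{thm:gwp} provides $u$ on $[0,T_h]$.

For small $h$ we have $\|U\|_{L^\infty}\les N^{-1/2}$, $\|U_x\|_{L^\infty}\les N^{1/2}$ and $\Omega\les1$, with constants independent of $A$ and $J$. For large $J$, Proposition~\ref{prop:ws} therefore gives
\[ \|u-U\|_{L^\infty_{T_h}L^2}\les h^{J-C_1A-1}, \]
where $C_1$ is independent of $J$. The functions $N^{-1/2}U(t,\cdot/N)$ are bounded in $H^{2\sigma}$. So Proposition~\ref{prop:Hn} and scaling give $\|u(t)\|_{H^{2\sigma}}\les N^{2\sigma}$. By interpolation, $\|u-U\|_{L^\infty_{T_h}H^\sigma}\le\ve$ once $J$ is large enough.

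For $A>p(\sigma+1)$ we thus have two smooth solutions whose data are $O(h^{1/2})$ in $H^s$. Their difference is $O(h^{A-p\sigma})$ in $H^\sigma$ at time $0$, and $\gtrsim h^{p(\sigma+1)}$ in $H^{-\sigma}$ at time $T_h$. Choose $A$ with $\gamma(A-p\sigma)>p(\sigma+1)$ as well. Finally, rescale both solutions by the factor $|\log h|$. This changes the norms only by powers of $|\log h|$, and replaces $T_h$ by $T_h/|\log h|^2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $O_n$ be the set of $\phi\in L^2$ having a neighborhood with this property: any two dissipative solutions with data in it differ by at most $1/n$ in $L^\infty([0,n],L^2)$. The set $O_n$ is open. It contains $H^\infty$, by Proposition~\ref{prop:ws} with $U$ the global smooth solution. Hence $\mathcal G=\bigcap_nO_n$ is a dense $G_\delta$ set.

Let $\phi\in\mathcal G$, and let $u_l$ be smooth solutions with $u_l(0)\to\phi$ in $L^2$. They form a Cauchy sequence in $C([0,n],L^2)$ for every $n$. Call the limit $u$. The densities $|u_l|^2$ converge in $L^\infty_TL^1$ and are bounded in $L^2_T\dot H^{1/2}$, so they converge in $L^2_{T,x}$. Thus $u$ solves \eqref{kdnls}, and \eqref{diss} holds by lower semicontinuity. Uniqueness and continuous dependence follow from the definition of $O_n$.
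\end{proof}

\appendix
\section{Proof of local well-posedness}\label{sec:lwp}

\begin{proof}[Proof of Theorem~\ref{thm:lwp}]
We use \cite[Theorem~1.1]{KL} in the following form: for all $\alpha,\beta\in\R$, data in $H^\infty$ have a smooth solution, which continues as long as its $H^2$ norm is bounded. Apply Proposition~\ref{prop:apriori} with the indices $\frac12$, $2$ and $s+1$. Smooth data with $\|\phi\|_{H^{1/2}}\le r$ then have solutions on a common interval $[0,T]$. We shrink $T$ so that Proposition~\ref{prop:diff} applies to them.

(i) We follow the Bona--Smith argument \cite{BS}. Let $u_n$ be the solution with data $P_{\le2^n}\phi$, $n\ge0$. Let $\Delta_l$, $l\ge0$, be the inhomogeneous dyadic projections, and put
\[ c_n^2=\sum_l2^{-|n-l|}\|\Delta_l\phi\|_{H^s}^2. \]
Propositions~\ref{prop:apriori} and \ref{prop:diff} give
\[ \|u_{n+1}-u_n\|_{S^0_T}\les2^{-ns}c_n,\qquad\|u_{n+1}-u_n\|_{S^{s+1}_T}\les2^nc_n. \]
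So the intervals with $N_j\sim2^l$ contribute $\les2^{-|l-n|/2}c_n$ to $\|u_{n+1}-u_n\|_{S^s_T}$. By Young's inequality, $u_n$ converges in $S^s_T$ to a solution $u$, and
\[ \|u-u_m\|_{S^s_T}^2\les\sum_{n\ge m}c_n^2. \]
The convergence is uniform on compact subsets of $H^s$. Each map $\phi\mapsto u_m$ is continuous into $S^s_T$, by interpolation between $S^0_T$ and $S^{s+1}_T$. Hence so is $\phi\mapsto u$.

(ii) Uniqueness in $S^{1/2}_T$ follows by iterating Proposition~\ref{prop:diff}. It remains to show that every solution $u\in C([0,T],H^1)$ lies in $S^{1/2}_T$. We have $Lu\in L^\infty_TL^2$. So $u$ has an extension in $X^{1,0}\cap X^{0,1}\subset X^{1-b,b}\subset X^{1/2-\kappa,b}$. By Bernstein's inequality,
\[ \|\Pi_ju\|_{L^\infty_TL^2\cap L^6_{T,x}}\les N_j^{-11/12}. \]
Since $N_j\sim\bra j^{4/3}$, the series $\sum_jN_j^{1-11/6}$ converges. Thus $u\in S^{1/2}_T$.

(iii) This is contained in Proposition~\ref{prop:diff}.
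\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} J.~L. Bona and R. Smith, \emph{The initial-value problem for the Korteweg--de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A 278 (1975).
\bibitem{Ca} A.-P. Calder\'on, \emph{Commutators of singular integral operators}, Proc. Nat. Acad. Sci. U.S.A. 53 (1965).
\bibitem{CFL} A. Chapouto, J. Forlano and T. Laurens, \emph{Sub-critical well-posedness for the intermediate nonlinear Schr\"odinger equation on the line}, arXiv:2608.06298.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{A refined global well-posedness result for Schr\"odinger equations with derivative}, SIAM J. Math. Anal. 34 (2002).
\bibitem{Ga} L. Galeati, \emph{The 2D Euler equations are well-posed for generic initial data in $L^2$}, arXiv:2604.14100.
\bibitem{Gr} E. Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math. 53 (2000).
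\bibitem{Ha} S. Hadama, \emph{Small-data $L^2$ theory for the intermediate NLS and the Calogero--Moser derivative NLS}, arXiv:2608.01138.
\bibitem{HGKNV} B. Harrop-Griffiths, R. Killip, M. Ntekoume and M. Vi\c{s}an, \emph{Global well-posedness for the derivative nonlinear Schr\"odinger equation in $L^2(\R)$}, arXiv:2204.12548.
\bibitem{KPV} C.~E. Kenig, G. Ponce and L. Vega, \emph{Small solutions to nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993).
\bibitem{KVZ} R. Killip, M. Vi\c{s}an and X. Zhang, \emph{Low regularity conservation laws for integrable PDE}, Geom. Funct. Anal. 28 (2018).
\bibitem{KL} N. Kishimoto and K. Lee, \emph{Local and global well-posedness for the kinetic derivative NLS on $\R$}, arXiv:2507.20271.
\bibitem{KL2} N. Kishimoto and K. Lee, \emph{Global solution and asymptotic behavior for the kinetic derivative NLS on $\R$}, arXiv:2508.08647.
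\bibitem{KT1} N. Kishimoto and Y. Tsutsumi, \emph{Well-posedness of the Cauchy problem for the kinetic DNLS on $\mathbf T$}, arXiv:2108.13001.
\bibitem{KT2} N. Kishimoto and Y. Tsutsumi, \emph{Gauge transformation for the kinetic derivative nonlinear Schr\"odinger equation on the torus}, arXiv:2303.17359.
\bibitem{KT3} N. Kishimoto and Y. Tsutsumi, \emph{Low regularity a priori estimate for KDNLS via the short-time Fourier restriction method}, arXiv:2303.17360.
\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~1}, Oxford University Press, 1996.
\bibitem{Mi} S. Mizohata, \emph{On the Cauchy Problem}, Academic Press, 1985.
\bibitem{MW} E. Mj{\o}lhus and J. Wyller, \emph{Nonlinear Alfv\'en waves in a finite-beta plasma}, J. Plasma Phys. 40 (1988).
\bibitem{OT} T. Ozawa and Y. Tsutsumi, \emph{Space-time estimates for null gauge forms and nonlinear Schr\"odinger equations}, Differential Integral Equations 11 (1998).
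\bibitem{PP} R. Peres de Moura and A. Pastor, \emph{The Cauchy problem for the nonlocal derivative nonlinear Schr\"odinger equation}, Commun. Math. Sci. 9 (2011).
\bibitem{Ri} D.~F. Rial, \emph{Weak solutions for the derivative nonlinear Schr\"odinger equation}, Nonlinear Anal. 49 (2002).
\bibitem{Ta} H. Takaoka, \emph{Well-posedness for the one-dimensional nonlinear Schr\"odinger equation with the derivative nonlinearity}, Adv. Differential Equations 4 (1999).
\bibitem{Tao} T. Tao, \emph{Nonlinear Dispersive Equations: Local and Global Analysis}, CBMS 106, Amer. Math. Soc., 2006.
\end{thebibliography}

\end{document}
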